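\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Quadruple points and the maximal number of coexisting phases of topological AdS black holes in Born-Infeld-massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Prompted by the triple points found numerically in Born-Infeld-massive gravity, we determine how many phases of topological Anti-de Sitter (AdS) black holes can coexist at fixed charge in every dimension $d\geq4$. For the usual action with four graviton potentials, the maximum is two for $d=4$, three for $d=5,6$, and four for all $d\geq7$. Massive gravity therefore admits quadruple points, and with this action they have no counterpart in Maxwell theory. When all $d-2$ potentials are kept, the maximum is $\lfloor(d+1)/2\rfloor$. The upper bounds hold for arbitrary couplings. They are attained, for every horizon topology, at positive pressure and temperature by global minima of the free energy. In addition, we obtain the maximal number of critical points, locate a tricritical point in closed form for $d=5$, and exclude reentrant transitions for the four-potential action in $d\geq7$. All results are analytic.
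\end{abstract}

\maketitle

\section{Introduction}

In General Relativity the graviton has no mass, and giving it one consistently is an old problem. Generic nonlinear completions of the Fierz-Pauli theory \cite{FP} contain the Boulware-Deser ghost \cite{BD}, which is absent for the special potentials of de Rham, Gabadadze and Tolley (dRGT) \cite{dRGT}. With a degenerate reference metric, the dRGT theory has exact AdS black holes with spherical, flat and hyperbolic horizons \cite{Vegh,Cai}.

The thermodynamics of such solutions is usually studied in the extended phase space, where the pressure is
\begin{equation}
P=-\frac{\Lambda}{8\pi}
\end{equation}
and the mass plays the role of enthalpy \cite{KRT}. AdS black holes then show Van der Waals transitions \cite{KM}, reentrant phase transitions (RPTs) \cite{GKM} and triple points \cite{AKMS}. Points where four or more phases meet were later constructed in polynomial nonlinear electrodynamics \cite{TWM,BBMQ}, for multiply rotating black holes \cite{WM1}, and in higher-curvature gravity \cite{WM2,LM}. In massive gravity, Van der Waals transitions \cite{XCH}, RPTs \cite{ZYZ} and triple points \cite{DH,DHM} are known. Dehghani, Hendi and Mann \cite{DHM} kept all the graviton potentials and showed that neutral black holes have up to $d-4$ critical points. They found no quadruple point and left its existence open. To our knowledge none has since been reported in massive gravity.

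Born-Infeld electrodynamics \cite{BI} bounds the electric field of a point charge, and its black holes in massive gravity were obtained in Ref.~\cite{HEP}. Zhang, Zou and Yue \cite{ZZY} studied their phase structure for $d=4$ and $5$. They found an RPT for $d=4$ and, numerically for one choice of couplings, three critical points and a triple point for $d=5$. Is three the largest possible number of phases, and what happens in higher dimensions? When the metric function is a finite sum of powers, Descartes' rule of signs limits the number of branches \cite{NLC}. The Born-Infeld term is an infinite alternating series, so that rule gives no bound here.

In this paper we answer both questions. Suppose the action contains the first $L$ potentials, with $\min(4,d-2)\leq L\leq d-2$, and set
\begin{equation}
\ell=\min(L,d-3). \label{ell}
\end{equation}
We prove that the maximal number of coexisting black hole phases is exactly
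\begin{equation}
N_{\max}=\left\lfloor \frac{\ell}{2}\right\rfloor+2. \label{main}
\end{equation}
The model of Ref.~\cite{ZZY} corresponds to $L=\min(4,d-2)$. It therefore has quadruple points if and only if $d\geq7$.

Sect.~\ref{s2} collects the thermodynamic quantities. In Sect.~\ref{s3} we derive the upper bound, show dimension by dimension that it is reached, and discuss reentrance. Sect.~\ref{s4} contains our conclusions.

\section{Thermodynamics of $d$-dimensional Born-Infeld-massive black holes}
\label{s2}

We write $n=d-2$ and consider the action
\begin{equation}
{\cal I}=\frac{1}{16\pi}\int d^dx\sqrt{-g}\left[R-2\Lambda+4b^2\left(1-\sqrt{1+\frac{F^{\mu\nu}F_{\mu\nu}}{2b^2}}\right)+m^2\sum_{i=1}^{L}c_i\,{\cal U}_i\right].
\end{equation}
Here $0<b<\infty$ is the Born-Infeld parameter, and ${\cal U}_i$ is $i!$ times the $i$th elementary symmetric polynomial in the eigenvalues of $\sqrt{g^{\mu\alpha}f_{\alpha\nu}}$. The couplings $c_i$ may have either sign, as in Refs.~\cite{DH,DHM} and in the five-dimensional analysis of Ref.~\cite{ZZY}. The physical and reference metrics are
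\begin{equation}
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2\gamma_{ab}dx^adx^b,\qquad f_{\mu\nu}={\rm diag}(0,0,c_0^2\gamma_{ab}),
\end{equation}
where $\gamma_{ab}$ has curvature $k=0,\pm1$ and volume $\Sigma_k$. Then ${\cal U}_i=\frac{n!}{(n-i)!}(c_0/r)^i$ for $i\leq n$, and the higher potentials vanish.

The field equations reduce to
\begin{equation}
n\frac{d}{dr}\left[r^{n-1}(f-k)\right]=r^n\left[16\pi P+4b^2\left(1-\sqrt{1+\Gamma}\right)+m^2\sum_{i=1}^Lc_i\,{\cal U}_i\right],\qquad
\Gamma=\frac{n(n-1)q^2}{b^2r^{2n}}, \label{radial}
\end{equation}
where $q\neq0$ is the charge parameter. The solution for four potentials is given in Ref.~\cite{HEP}, and the further potentials enter additively \cite{DHM}. It has the form
\begin{equation}
f(r)=\frac{16\pi\,[H(r)-M]}{n\Sigma_k r^{n-1}}, \label{fH}
\end{equation}
where $M$ is the mass and $H(r_+)$ is the enthalpy of a black hole with horizon radius $r_+$. We only need the derivative of $H$, which follows from Eq.~(\ref{radial}):
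\begin{equation}
\frac{dH}{dr}=\frac{\Sigma_kr^n}{16\pi}\left[\frac{n(n-1)k}{r^2}+16\pi P+4b^2\left(1-\sqrt{1+\Gamma}\right)+m^2\sum_{i=1}^Lc_i\,{\cal U}_i\right]. \label{dH}
\end{equation}
The entropy is $S(r_+)=\Sigma_kr_+^n/4$, and the Hawking temperature is $f'(r_+)/4\pi=H'(r_+)/S'(r_+)$.

At fixed charge, pressure $P$ and temperature $T>0$, we use the off-shell free energy
\begin{equation}
G(r)=H(r)-TS(r).
\end{equation}
Every black hole of temperature $T$ is a stationary point of $G$, and the value there is its Gibbs free energy. The specific heat $C_P$ has the sign of $G''$. We call a local minimum of $G$ a \emph{phase}, and say that $N$ phases \emph{coexist} if $G$ has $N$ global minima. A global minimum $r_+$ is always the outermost horizon. Indeed, for $r>r_+$ we have $H(r)-H(r_+)\geq T[S(r)-S(r_+)]>0$, so $f(r)>0$ by Eq.~(\ref{fH}).

\section{Phase transitions and multicritical points in Born-Infeld-massive gravity}
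\label{s3}

We introduce the rescaled quantities
\begin{gather}
r_0=\left[\frac{n(n-1)q^2}{b^2}\right]^{1/2n},\qquad x=\frac{r}{r_0},\qquad \rho=\frac1x,\qquad
\alpha_0=1+\frac{4\pi P}{b^2},\qquad \alpha_1=\frac{n(m^2c_0c_1-4\pi T)}{4b^2r_0},\nonumber\\
\alpha_2=\frac{n(n-1)(k+m^2c_0^2c_2)}{4b^2r_0^2},\qquad
\alpha_i=\frac{n!}{(n-i)!}\,\frac{m^2c_0^ic_i}{4b^2r_0^i}\quad(3\leq i\leq L). \label{alpha}
\end{gather}
For any given $k,q,b$ and $T>0$, every vector $\alpha=(\alpha_0,\dots,\alpha_L)$ is realized by some choice of $P$ and $c_1,\dots,c_L$. The pressure is positive exactly when $\alpha_0>1$.

By Eq.~(\ref{dH}), $G=\Sigma_kb^2r_0^{n+1}g(x)/4\pi$ up to a constant that depends only on $q$ and $b$, where
\begin{equation}
g(x)=\sum_{i=0}^{L}\frac{\alpha_i\,x^{n+1-i}}{n+1-i}-\int_0^xh(y)\,dy,\qquad h(y)=\sqrt{1+y^{2n}}. \label{g}
\end{equation}
Since $h(x)=x^nh(1/x)$, we have
\begin{equation}
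g'(x)=x^n\varphi(1/x),\qquad \varphi(\rho)=A(\rho)-h(\rho),\qquad A(\rho)=\sum_{i=0}^L\alpha_i\rho^i. \label{phi}
\end{equation}
The equation of state is $\varphi=0$. The conditions $\partial_rP=\partial_r^2P=0$ for a critical point become $\varphi'=\varphi''=0$. The function $\varphi''$ involves neither $P$ nor $T$, so at fixed couplings the critical points correspond to the positive zeros of $\varphi''$.

We will use standard properties of the divided difference $F[\tau_0,\dots,\tau_j]$ of a smooth function \cite{deBoor}. It is continuous in the nodes, which may be repeated. It is an average of $F^{(j)}/j!$ with a weight that is positive inside the interval spanned by the nodes. It vanishes exactly when $F$ agrees at the nodes with a polynomial of degree less than $j$. By continuity, an interpolating polynomial tends to the Taylor polynomial when its nodes merge.

\subsection{Number of critical points and phases for arbitrary $d$}
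\label{bound}

The idea is to continue $\varphi''$ to the ray $\arg\rho=\pi/2n$. This ray passes through a branch point of $h$, and the Born-Infeld series stops alternating along it.

Put $u=\rho^{2n}$ and, using principal branches, define
\begin{equation}
\Psi(u)=u^{-1/2}(1+u)\,\rho^2\varphi''(\rho),\qquad
\rho^2h''(\rho)=\frac{nu\,[2n-1+(n-1)u]}{(1+u)^{3/2}}. \label{Psi}
\end{equation}
The function $\Psi$ is analytic off the cut $(-\infty,0]$. On the positive axis it is real and has the same zeros as $\varphi''$. Since $L\leq n$, it is $O(|u|)$ at infinity. At $u=0$ and $u=-1$ it has at worst inverse square-root singularities.

On the upper side of the cut, $\rho=se^{{\rm i}\pi/2n}$ with $s>0$. There $u=-s^{2n}$ and $u^{1/2}={\rm i}s^n$. Moreover $h=\sqrt{1-s^{2n}}$ for $s<1$, while $h$ is imaginary for $s>1$. Hence
\begin{equation}
{\rm Im}\,\Psi=-s^{2-n}(1-s^{2n})\,[B(s)+J(s)],
\end{equation}
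where
\begin{equation}
B(s)=\sum_{i=2}^{L}i(i-1)\alpha_i\cos\Big(\frac{i\pi}{2n}\Big)s^{i-2},\qquad
J(s)=\begin{cases}-\dfrac{d^2}{ds^2}\sqrt{1-s^{2n}},& s<1,\\[4pt] 0,& s>1.\end{cases}
\end{equation}
The cosine vanishes for $i=n$, so $\deg B\leq\ell-2$. The Taylor coefficients of $J$ are nonnegative, infinitely many of them are positive, and $J\to+\infty$ as $s\to1^-$.

\subsubsection{Sign changes on the cut}

Let $\sigma$ be the number of sign changes on $(0,\infty)$ of $Z(s)=(1-s)[B(s)+J(s)]$, which has the sign of $-{\rm Im}\,\Psi$. We claim that
\begin{equation}
\sigma\leq\ell-1. \label{sigma}
\end{equation}
If $B\equiv0$, then $\sigma=0$. Otherwise let $s_1,\dots,s_j$ be the roots of $B$ in $(1,\infty)$, listed with multiplicity, and write
\begin{equation}
B=\omega B_1,\qquad \omega(s)=\prod_{a=1}^{j}\Big(1-\frac{s}{s_a}\Big),\qquad D=\deg B_1\leq\ell-2-j .
\end{equation}
On $(1,\infty)$ the function $Z$ changes sign at most $j$ times.

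On $(0,1)$ it has the sign of $B_1+J_1$, where $J_1=J/\omega$. The Taylor coefficients of $1/\omega$ are nonnegative, so $J_1$ and all its derivatives are positive on $(0,1)$. By Rolle's theorem, $B_1+J_1$ has at most $D+1$ zeros there.

Suppose it has $D+1$ distinct zeros $y_0,\dots,y_D$. Then $-B_1$ interpolates $J_1$ at these points, and Newton's formula gives
\begin{equation}
-B_1(1)=\sum_{a=0}^{D}J_1[y_0,\dots,y_a]\prod_{c<a}(1-y_c)>0 .
\end{equation}
Thus $B(1)<0$, and $Z>0$ just above $s=1$. Also $Z>0$ just below $s=1$, because $J\to+\infty$. So in this case there is no sign change at $s=1$.

In every case, therefore, $(0,1]$ contains at most $D+1$ sign changes. The total is at most $j+D+1\leq\ell-1$, which proves Eq.~(\ref{sigma}).

\subsubsection{Zeros on the positive axis}

Choose a real polynomial $Y(u)$ of degree $\sigma$, vanishing at the sign changes, such that $Y\,{\rm Im}\,\Psi\geq0$ on the upper side of the cut. Suppose that $\Psi$ has $\sigma+3$ positive zeros $u_a$, counted with multiplicity, and let $\Omega(u)=\prod_a(u-u_a)$. Then $Y\Psi/\Omega$ is analytic off the cut and is $O(|u|^{-2})$ at infinity.

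We apply Cauchy's theorem on a keyhole contour around the cut. The large circle and the small arcs around $0$ and $-1$ do not contribute in the limit. The values on the two sides of the cut are complex conjugates, so
\begin{equation}
\int_{-\infty}^0\frac{Y(u)\,{\rm Im}\,\Psi(u+{\rm i}0)}{\Omega(u)}\,du=0 .
\end{equation}
But $\Omega$ has a constant sign on the negative axis, so the integrand has a constant sign. It is not identically zero, because $J$ diverges at $s=1$. This is a contradiction, and $\Psi$ has at most $\sigma+2$ positive zeros.

Combining this with Eq.~(\ref{sigma}) and Rolle's theorem, we find for arbitrary couplings, with zeros counted with multiplicity,
\begin{equation}
\#\{\rho>0:\varphi''(\rho)=0\}\leq\ell+1,\qquad \#\{\rho>0:\varphi(\rho)=0\}\leq\ell+3. \label{zeros}
\end{equation}
So there are at most $\ell+1$ critical points, and at most $\ell+3$ black holes at given $(T,P)$. Since $N$ minima of $g$ are separated by $N-1$ maxima, $2N-1\leq\ell+3$. Therefore \emph{there are never more than $\lfloor\ell/2\rfloor+2$ phases}.

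\subsection{Coexistence at prescribed radii, and the cases $d=4$ and $6$}
\label{nodes}

We now construct coexisting phases. As in the equal-area method of Lu and Mann \cite{LM}, we prescribe their radii and solve linear equations for the couplings. We must also show that the resulting states are global minima and have $P>0$.

Let $L=2\nu\leq n$ be even. Because $h=1+\rho^{2n}/2+\cdots$ and $L+1<2n$, the derivative $h^{(L+1)}$ is positive for small $\rho>0$. Fix any $\rho_*>0$ such that $h^{(L+1)}\geq0$ on $(0,\rho_*]$. Choose nodes
\begin{equation}
0<\rho_0<\rho_1<\dots<\rho_\nu<\rho_*,\qquad x_j=1/\rho_j, \label{nodeset}
\end{equation}
and impose
\begin{equation}
g'(x_j)=0,\qquad g(x_j)=g(x_0),\qquad j=0,\dots,\nu. \label{equal}
\end{equation}
These are $L+1$ linear equations for $\alpha_0,\dots,\alpha_L$. A nonzero solution of the homogeneous system would give a polynomial with at most $L+2$ terms and $\nu+1$ double positive zeros, which Descartes' rule forbids. Hence $\alpha$ is unique and depends continuously on the nodes.

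By Rolle's theorem, $g'$ also vanishes between consecutive nodes. So $\varphi$ has $L+1$ zeros $\tau_0<\dots<\tau_L$, with $\tau_{2j}=\rho_j$. The polynomial $A$ interpolates $h$ at these points, and
\begin{equation}
\varphi(\rho)=-h[\tau_0,\dots,\tau_L,\rho]\prod_{a=0}^{L}(\rho-\tau_a).
\end{equation}
The divided difference is strictly positive for $0\leq\rho\leq\rho_*$, because $h^{(L+1)}$ is nonnegative there and has only isolated zeros. Since $L+1$ is odd, $\varphi$ is positive on $[0,\tau_0)$, changes sign at each $\tau_a$, and is negative on $(\tau_L,\rho_*]$. This has three consequences:
\begin{enumerate}
\item $\alpha_0-1=\varphi(0)>0$, so the pressure is positive.
\item Each $x_j$ is a minimum with $g''(x_j)>0$.
\item $g(x)>g(x_0)$ at every other point $x\geq1/\rho_*$.
\end{enumerate}

Only smaller black holes can compete with the $x_j$. We measure this by the continuous function
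\begin{equation}
\Delta(\rho_0,\dots,\rho_\nu)=\min_{0\leq x\leq1/\rho_*}g(x)-g(x_0). \label{Delta}
\end{equation}
Let all the nodes tend to zero. Then $A$ tends to the Taylor polynomial of $h$ at the origin, which is $1$. Since $L\leq n$, we have $(A-1)/\rho^n\to0$ uniformly for $\rho\geq\rho_*$, whereas $(h-1)/\rho^n$ is positive and increasing. For small enough nodes it follows that $\varphi<0$ on $[\rho_*,\infty)$, so $g$ decreases on $[0,1/\rho_*]$. By property 3,
\begin{equation}
\Delta>0\quad\text{when all the nodes are small.} \label{Dpos}
\end{equation}
In this case the $\nu+1$ prescribed phases coexist.

Taking $n=L=2$ and $n=L=4$, we obtain two coexisting phases for $d=4$ and three for $d=6$. By Sect.~\ref{bound} these numbers cannot be exceeded.

\subsection{Triple points and a tricritical point for $d=5$}
\label{five}

For $n=L=3$ we have
\begin{equation}
g'(x)=\alpha_0x^3+\alpha_1x^2+\alpha_2x+\alpha_3-h(x),\qquad
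h''''(x)=\frac{45x^2\,(4-19x^6+4x^{12})}{(1+x^6)^{7/2}}. \label{h4}
\end{equation}
The first positive zero of $h''''$ is simple and lies at
\begin{equation}
\bar x=\bar u^{1/6},\qquad \bar u=\frac{19-3\sqrt{33}}{8}.
\end{equation}
Put $\bar h=\sqrt{1+\bar u}$. Using $4\bar u^2=19\bar u-4$, one finds at this point
\begin{equation}
\bar xh'=\frac{3\bar u}{\bar h},\qquad \bar x^2h''=\frac{4+22\bar u}{3\bar h},\qquad \bar x^3h'''=\frac{2(4+\bar u)}{\bar h}.
\end{equation}
The cubic in Eq.~(\ref{h4}) is therefore the Taylor polynomial of $h$ at $\bar x$ when
\begin{equation}
\alpha_0=\frac{4+\bar u}{3\bar h\bar x^3},\qquad \alpha_1=\frac{8\bar u-10}{3\bar h\bar x^2},\qquad
\alpha_2=\frac{8-10\bar u}{3\bar h\bar x},\qquad \alpha_3=\frac{1+4\bar u}{3\bar h}. \label{tri}
\end{equation}
Since $\bar u<1/4$, we have $\alpha_0>1$.

For these values $g'$ has a zero of order five, and by Eq.~(\ref{zeros}) it has no other. Thus $\bar x$ is the global minimum, with $g-g(\bar x)\propto(x-\bar x)^6$ nearby. This is a tricritical point in the sense of Landau theory: three critical points merge, and the isotherm has exponent $\delta=5$.

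The variables of Ref.~\cite{ZZY} are related to ours by $\alpha_0=1+4\pi p$, $\alpha_1=-3\pi t/6^{1/6}$, $\alpha_2=-12\pi w_2/6^{1/3}$ and $\alpha_3=-12\pi w_3/6^{1/2}$. In those variables Eq.~(\ref{tri}) reads
\begin{equation}
(p,\,t,\,w_2,\,w_3)\approx(0.1361,\ 0.5878,\ -0.1083,\ -0.0369).
\end{equation}

Triple points accumulate at this point. Let $E(x)=\int_0^xh(y)\,dy$ and, for small $\epsilon>0$, consider
\begin{equation}
E[y-\epsilon,\,y-\epsilon,\,y,\,y,\,y+\epsilon,\,y+\epsilon].
\end{equation}
This is an average of $h''''/5!$ over $[y-\epsilon,y+\epsilon]$. It is positive at $y=\bar x-\epsilon$ and negative at $y=\bar x+\epsilon$, so it vanishes for some $y$ in between. For that $y$, a quartic polynomial is tangent to $E$ at $y-\epsilon$, $y$ and $y+\epsilon$. We take its derivative as the cubic in Eq.~(\ref{h4}). Then $g$ is stationary, with equal values, at these three points.

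By Rolle's theorem $g'$ has five distinct zeros, and by Eq.~(\ref{zeros}) they are simple and there are no others. As $\epsilon\to0$ the cubic tends to the one given by Eq.~(\ref{tri}). So for small $\epsilon$ we have $\alpha_0>1$, and $g'>0$ at large $x$. The three points are therefore the global minima of $g$. Hence three phases can coexist for $d=5$, and no choice of couplings gives four.

\subsection{Quadruple and higher multicritical points for $d\geq7$}
\label{seven}

The construction of Sect.~\ref{nodes} uses every available coupling and gives $L/2+1$ phases. We now show that the Born-Infeld nonlinearity supplies one more.

\subsubsection{A negative derivative of $h$}

Let $\theta=\rho\,d/d\rho$ and $\zeta=\rho^{2n}/(1+\rho^{2n})$. Then $\theta^jh=n^je_j(\zeta)h$, where $e_1=\zeta$ and $e_{j+1}=\zeta e_j+2\zeta(1-\zeta)e_j'$. This gives
\begin{gather}
e_2=2\zeta-\zeta^2,\qquad e_3=4\zeta-6\zeta^2+3\zeta^3,\qquad e_4=8\zeta-28\zeta^2+36\zeta^3-15\zeta^4,\nonumber\\
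e_5=16\zeta-120\zeta^2+300\zeta^3-300\zeta^4+105\zeta^5 .
\end{gather}
At $\zeta=1/3$ we have $81(e_1,\dots,e_5)=(27,45,63,57,-13)$. Since $\rho^5h^{(5)}=(\theta^5-10\theta^4+35\theta^3-50\theta^2+24\theta)h$, it follows that
\begin{equation}
\rho^5h^{(5)}\Big|_{\zeta=1/3}=-\frac{nh}{81}\left(13n^4+570n^3-2205n^2+2250n-648\right). \label{h5}
\end{equation}
This is negative for $n\geq4$, because then $570n>2205$ and $2250n>648$.

Now let $4\leq L\leq n$. All derivatives of $h$ of orders $1$ to $2n-1$ vanish at the origin. If $h^{(L+1)}$ were nonnegative on $(0,\infty)$, repeated integration from the origin would give $h^{(5)}\geq0$, contradicting Eq.~(\ref{h5}). We may therefore choose
\begin{equation}
\rho_*=\inf\{\rho>0:h^{(L+1)}(\rho)<0\},
\end{equation}
which is positive and finite. By analyticity, $h^{(L+1)}<0$ on some interval $(\rho_*,\rho_*+\eta]$. If $A$ is the Taylor polynomial of $h$ of degree $L$ at $\rho_*$, then
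\begin{equation}
\varphi(\rho)=-\frac{1}{L!}\int_{\rho_*}^{\rho}(\rho-\tau)^Lh^{(L+1)}(\tau)\,d\tau>0,\qquad \rho_*<\rho\leq\rho_*+\eta. \label{taylor}
\end{equation}

\subsubsection{The additional phase}

Let $L=2\nu$ with $4\leq L<n$, and apply Sect.~\ref{nodes} with this $\rho_*$. Let all the nodes tend to $\rho_*$ from below. Then $A$ tends to the Taylor polynomial at $\rho_*$, and $x_0\to1/\rho_*$. By Eqs.~(\ref{phi}) and (\ref{taylor}), the limiting $g$ is strictly increasing on $[1/(\rho_*+\eta),1/\rho_*]$. Therefore
\begin{equation}
\Delta<0\quad\text{when all the nodes are close to }\rho_*. \label{Dneg}
\end{equation}

The set of nodes (\ref{nodeset}) is connected and $\Delta$ is continuous. By Eqs.~(\ref{Dpos}) and (\ref{Dneg}), there are nodes with $\Delta=0$. For these nodes, the minimum in Eq.~(\ref{Delta}) is not attained at $x=1/\rho_*$, by property 3. Nor is it attained at $x=0$, because $g'(0)=-1$ when $L<n$. It is thus attained at an interior point, which is a global minimum of $g$ different from $x_0,\dots,x_\nu$.

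We have obtained $\nu+2$ coexisting phases, and the pressure is positive by property 1. Together with the maxima between them, they give $L+3$ distinct zeros of $\varphi$. By Eq.~(\ref{zeros}) all these zeros are simple, so every phase has finite positive specific heat. In particular, $L=4$ gives a \emph{quadruple point in every dimension $d\geq7$}.

For general $L$ and $d\geq7$ we have $\ell\geq4$. We apply the construction to the first $2\lfloor\ell/2\rfloor$ potentials and set the remaining couplings to zero. This gives $\lfloor\ell/2\rfloor+2$ coexisting phases. Together with Sects.~\ref{bound}--\ref{five}, this completes the proof of Eq.~(\ref{main}).

\subsubsection{Neighbouring phases and critical points}

The $N=\nu+2$ minima just found are nondegenerate, so they persist when $\alpha$ is varied. Their free energies obey $\partial g(x_j)/\partial\alpha_i=x_j^{n+1-i}/(n+1-i)$. By Descartes' rule, the functions $1,x^{n+1-L},\dots,x^{n+1}$ can take arbitrary values, in linear combination, at $N\leq L+2$ distinct positive points. Hence the $N-1$ free energy differences can be varied independently. The $N$-fold points therefore form locally a smooth family of dimension $L+2-N$ in $\alpha$-space, and any subset of the $N$ phases coexists nearby. For $L=4$ the family of quadruple points is two-dimensional.

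The bounds (\ref{zeros}) are also attained for all $d\geq4$ and all $L$ considered, if no sign is imposed on the pressure. The derivative $h^{(L+1)}$ always changes sign. For $n=2$ this follows from $h'''=12\rho(1-\rho^4)(1+\rho^4)^{-5/2}$, for $n=3$ from Eq.~(\ref{h4}), and for $n\geq4$ it was shown above.

Slide $L+2$ distinct, closely spaced nodes across the first sign change $\rho_*$. At some position the divided difference of $h$ vanishes, and the interpolating polynomial $A$ gives $L+2$ zeros of $\varphi$. For $L=n$ this number is $\ell+3$. For $L<n$, Eq.~(\ref{taylor}) gives $\varphi(\rho_*+\eta)>0$ when the spacing is small, while $\varphi\to-\infty$ at large $\rho$. So there is one more zero, and the total is again $\ell+3$. By Rolle's theorem there are then $\ell+1$ critical points.

\subsection{Absence of reentrant phase transitions}

Suppose that $P>0$ and $\alpha_n<1$, where $\alpha_n=0$ if $L<n$. Then $g'(0)=\alpha_n-1<0$, and $g\to+\infty$ at large $x$. So at every temperature the global minimum of $G$ is attained by a black hole.

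This minimum is an infimum of functions affine in $T$. It is therefore concave and continuous for $T>0$, which rules out zeroth-order transitions. Next let $r_1,r_2$ be global minima at temperatures $T_1<T_2$. Adding the two inequalities that express their minimality gives
\begin{equation}
(T_2-T_1)\,[S(r_2)-S(r_1)]\geq0 .
\end{equation}
The stable radius thus never decreases on heating, and a large/small/large sequence is impossible.

An RPT consequently requires $L=d-2$ and $\alpha_{d-2}\geq1$. For $d=4$ one has $\alpha_2=-\sqrt8\,\pi w_2$, so this recovers the threshold $w_2=-1/(\sqrt8\,\pi)$ of Ref.~\cite{ZZY}. For the four-potential action it shows that there is no RPT at any nonzero charge when $d\geq7$. Neutral black holes, in contrast, have RPTs in all $d\geq6$ \cite{ZYZ}.

\section{Conclusions and discussions}
\label{s4}

We have found the exact maximal number of coexisting phases of topological AdS black holes in Born-Infeld-massive gravity at fixed charge. The results are summarized in Table~\ref{tab}, and they are the same for $k=1,0,-1$. For $d=5$, the three critical points and three phases seen in Ref.~\cite{ZZY} are the most the theory allows, and a family of triple points ends at the tricritical point (\ref{tri}). For $d\geq7$ the same action has quadruple points. This settles, for Born-Infeld charged black holes, the question raised in Ref.~\cite{DHM}. With all potentials included, $N\geq3$ phases can coexist if and only if $d\geq2N-1$.

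\begin{table}[htb]
\caption{Maximal numbers over all couplings. The first two rows impose no sign on the pressure. The last row is attained with $P>0$ and $T>0$.}
\label{tab}
\begin{tabular}{l|cccc|c}
\hline\hline
 & \multicolumn{4}{c|}{$L=\min(4,d-2)$} & $L=d-2$\\
 & $d=4$ & $d=5$ & $d=6$ & $d\geq7$ & $d\geq4$\\
\hline
critical points & 2 & 3 & 4 & 5 & $d-2$\\
horizon radii at given $(T,P)$ & 4 & 5 & 6 & 7 & $d$\\
coexisting phases & 2 & 3 & 3 & 4 & $\lfloor(d+1)/2\rfloor$\\
\hline\hline
\end{tabular}
\end{table}

The nonlinearity of the electromagnetic field is essential. In Maxwell theory $h$ is replaced by $1+\rho^{2n}/2$, so $\varphi$ has at most $L+2$ terms. Descartes' rule, used as in Ref.~\cite{NLC}, then allows at most $\lfloor L/2\rfloor+1$ phases. With four potentials, Maxwell and neutral black holes therefore have no quadruple point in any dimension. For $4\leq L<d-2$, the Born-Infeld term raises this bound by exactly one phase, although its weak-field expansion contains infinitely many powers of the charge.

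The massive couplings are needed as well. One has
\begin{equation}
\rho^3h'''=\frac{nu\left[(2n-1)(2n-2)+(2n-1)(n-4)u+(n-1)(n-2)u^2\right]}{(1+u)^{5/2}},
\end{equation}
which is positive for $n\geq3$ (for $n=3$ the bracket is $20-5u+2u^2$). If $c_i\leq0$ for all $i\geq3$, then $\varphi'''<0$ and at most two phases exist. Every triple or higher point thus requires a positive $c_i$ with $i\geq3$.

Our proof for $d\geq7$ locates the multicritical couplings as a zero of the explicit function $\Delta$, and we have not evaluated them numerically. We have considered thermodynamic stability only, and have not examined the dynamical stability of these phases. It would be worthwhile to see whether the counting argument of Sect.~\ref{bound} extends to Gauss-Bonnet and Lovelock-massive gravity \cite{HD}, where the entropy is no longer a single power of the horizon radius.

\end{document}
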